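\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\title{Principal graph stability via a partial trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bigelow and Penneys that, for modulus $\delta>2$, stability of the principal graph at two consecutive depths past its first branching forces both principal graphs to end in finite tails. The proof rests on one inequality between dimensions of vertices, obtained by taking the partial trace of an inequality between two projections. The same argument proves Popa's stability theorem. As an application, we recover the characterization of jellyfish generators in terms of spoke graphs.
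\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

One way to evaluate a closed diagram in a planar algebra is to move every generator to the outer region, and then to multiply neighboring generators together. This is the jellyfish algorithm. Bigelow, Morrison, Peters and Snyder introduced it to construct the extended Haagerup subfactor \cite{BMPS}, and it has since produced further examples \cite{MP,PP}. Its scope was determined by Bigelow and Penneys. Throughout, $P_\bullet$ is a subfactor planar algebra with modulus $\delta$, principal graph $\Gamma_+$, and dual principal graph $\Gamma_-$.

\begin{thm}[{\cite[Theorem 1.1]{BP}}]\label{thm:Spokes}
Let $P_\bullet$ be $(n-1)$-supertransitive. It has $2$-strand jellyfish generators at depth $n$ exactly when $\Gamma_+$ is a spoke graph, and $1$-strand jellyfish generators at depth $n$ exactly when $\Gamma_+$ and $\Gamma_-$ are both spoke graphs.
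\end{thm}

When $\delta>2$, these spoke graphs are finite, and the condition need only be checked up to depth $n+2$ or $n+1$, respectively (see Theorem \ref{thm:Detailed}). This comes from two theorems about principal graphs. Write $\Gamma_\pm(k)$ for the part of $\Gamma_\pm$ of depth at most $k$, and call $\Gamma_\pm$ \emph{stable at depth $k$} if its edges between depths $k$ and $k+1$, counted with multiplicity, are pairwise disjoint.

\begin{thm}[{Popa \cite[Theorem 4.5]{PopaAxioms}}]\label{thm:Popa}
Let $\delta>2$. Suppose that, for both signs, $\Gamma_\pm$ is stable at depth $n$ and $\Gamma_\pm(n+1)\neq A_{n+2}$. Then both graphs are finite, and both are stable at every depth $k\geq n$.
\end{thm}

The main theorem of \cite{BP} reaches a similar conclusion from a hypothesis on one graph only.

\begin{thm}[{Bigelow--Penneys \cite[Theorem 1.3]{BP}}]\label{thm:Main}
Let $\delta>2$. Suppose that $\Gamma_+$ is stable at depths $n$ and $n+1$, and that $\Gamma_+(n+1)\neq A_{n+2}$. Then both graphs are finite, $\Gamma_+$ is stable at every depth $k\geq n$, and $\Gamma_-$ is stable at every depth $k\geq n+1$.
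\end{thm}

These two theorems are standard tools in the classification of subfactors of small index \cite{LMP,IMPPS,AMP}. The only proofs we know are the original ones, which share a plan. In \cite{BP} it has four steps:
\begin{enumerate}
\item[(1)] Stability is shown to be equivalent to spanning by diagrams called trains, using the metric on the tree dual to a Temperley-Lieb diagram.
\item[(2)] The jellyfish algorithm and the one-click rotation show that the planar subalgebra generated by $P_{n,+}$ is stable at all large depths.
\item[(3)] Popa's theorem on $A_\infty$ tails \cite{PopaTails} shows that this subalgebra has finite depth.
\item[(4)] A comparison of Frobenius-Perron eigenvectors shows that the subalgebra is all of $P_\bullet$.
\end{enumerate}

In this paper, we prove Theorems \ref{thm:Popa} and \ref{thm:Main} directly, with no trains, no subalgebra, and no appeal to \cite{PopaTails}. Define the \emph{growth rate} of a vertex to be the total dimension of its neighbors one depth higher, divided by its own dimension. Let $g_{k,\pm}$ be the largest growth rate at depth $k$ of $\Gamma_\pm$.

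\begin{thm}\label{thm:Monotone}
For every subfactor planar algebra and every $k\geq 0$, we have $g_{k+1,\pm}\leq g_{k,\mp}$.
\end{thm}

The rest is arithmetic on a weighted graph. Write $\delta=q+q^{-1}$ with $q>1$. Once the largest growth rate is at most $q^{-1}$, the graph must end in finite tails. If it is greater than $q^{-1}$, then crossing a stable depth strictly increases it, unless the graph is a path up to that point. Theorem \ref{thm:Monotone} forbids two increases in a row, and Theorem \ref{thm:Main} follows.

We have not seen Theorem \ref{thm:Monotone} elsewhere, but its proof is modeled on the absorption and partial trace properties of the Jones-Wenzl projections \cite{JonesIndex,Wenzl}. The estimate in Lemma \ref{lem:OneEdge} is taken from step (4) above, which Bigelow and Penneys attribute to Popa. Trains enter only in the application to Theorem \ref{thm:Spokes}. Their relation to stability is due to \cite{PopaAxioms,BP}, and we include a proof of it that avoids tree metrics.

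\subsection{Outline}

Section \ref{sec:Background} lists the standard facts that we use. In Section \ref{sec:Stability}, Subsection \ref{sec:Growth} proves Theorem \ref{thm:Monotone}, Subsection \ref{sec:GrowthAndStability} relates growth rates to stability, and Subsection \ref{sec:Proof} proves Theorems \ref{thm:Main} and \ref{thm:Popa}. Section \ref{sec:Applications} treats trains and jellyfish generators, and proves Theorem \ref{thm:Spokes}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:Background}

The material in this section can be found in \cite{JonesIndex,GHJ,JonesPA}. As usual, a subfactor planar algebra is spherical, each $P_{k,\pm}$ is a finite dimensional $C^*$-algebra, and $P_{0,\pm}=\mathbb{C}$.

\subsection{Inclusions and partial traces}

\begin{nota}
Boxes have their distinguished interval on the left, and $\otimes$ is horizontal juxtaposition. Adding a string on the right or on the left gives unital $*$-homomorphisms
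\[
P_{k,\pm}\to P_{k+1,\pm},\quad x\mapsto x\otimes 1,
\qquad\qquad
P_{k,\mp}\to P_{k+1,\pm},\quad x\mapsto 1\otimes x.
\]
We use the first to regard $P_{k,\pm}$ as a subalgebra of $P_{k+1,\pm}$. The Jones projection $e_k\in P_{k+1,\pm}$ is $\delta^{-1}$ times the cup-cap on strings $k$ and $k+1$, so $1\otimes e_k=e_{k+1}$. The Temperley-Lieb subalgebra of $P_{k,\pm}$ is $TL_{k,\pm}$.
\end{nota}

Closing all strings gives a faithful positive trace $\Tr$ on each $P_{k,\pm}$. Closing only the rightmost string gives the \emph{partial trace} $E\colon P_{k+1,\pm}\to P_{k,\pm}$. It is a positive $P_{k,\pm}$-bimodule map, and
\[
\Tr(E(x))=\Tr(x),\qquad E(1\otimes x)=1\otimes E(x).
\]

\subsection{Principal graphs and dimensions}

The graph $\Gamma_\pm$ is connected and bipartite, with basepoint $\star$. The \emph{depth} $|v|$ of a vertex is its distance from $\star$. Edges are always counted with multiplicity, so a sum over $w\sim v$ has one term for each edge at $v$. We write $A_m$ for the path with $m$ vertices and with $\star$ at one end. We need three facts.

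\begin{enumerate}
\item[(F1)] The simple summands of $P_{k,\pm}$ are indexed by the vertices $v$ of $\Gamma_\pm$ with $|v|\leq k$ and $|v|\equiv k \pmod 2$. The multiplicity of the summand $v$ of $P_{k,\pm}$ in the summand $w$ of $P_{k+1,\pm}$ is the number of edges between $v$ and $w$.
\item[(F2)] For $k\geq1$, the ideal of $P_{k+1,\pm}$ generated by $e_k$ is the linear span $P_{k,\pm}e_kP_{k,\pm}$. It is the sum of the summands of depth less than $k+1$.
\item[(F3)] The trace of a minimal projection in the summand $v$ is a number $d(v)$, the \emph{dimension} of $v$, which does not depend on $k$. We have
\[
d(\star)=1,\qquad d(v)\geq 1,\qquad \delta\, d(v)=\sum_{w\sim v}d(w).
\]
\end{enumerate}

Recall the reason that $d(v)\geq 1$. If $p$ is a minimal projection in the summand $v$ and $\overline{p}$ is its dual, then $p\otimes\overline{p}$ has trace $d(v)^2$ by sphericality. It also has a subprojection equivalent to the empty diagram, which has trace $1$.

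%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Principal graph stability via growth rates}\label{sec:Stability}

\subsection{Growth rates}\label{sec:Growth}

\begin{defn}
The \emph{growth rate} of a vertex $v$ of $\Gamma_\pm$ is
\begin{equation}\label{eq:Growth}
g(v)=\sum_{\substack{w\sim v\\ |w|=|v|+1}}\frac{d(w)}{d(v)}
=\delta-\sum_{\substack{u\sim v\\ |u|=|v|-1}}\frac{d(u)}{d(v)},
\end{equation}
where the second equality is (F3). Let $g_{k,\pm}$ be the maximum of $g(v)$ over the vertices of $\Gamma_\pm$ at depth $k$, or $0$ if there are none. Let $p_{k,\pm}\in P_{k,\pm}$ be the central projection onto the summands of depth exactly $k$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:Monotone}]
Since $p_{k+1,\pm}$ is central, $E(p_{k+1,\pm})$ is central in $P_{k,\pm}$. If $r$ is a minimal projection in the summand $v$ of $P_{k,\pm}$, then by (F1),
\[
\Tr\big(r\,E(p_{k+1,\pm})\big)=\Tr\big((r\otimes 1)\,p_{k+1,\pm}\big)=\sum_{\substack{w\sim v\\ |w|=k+1}}d(w).
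\]
So $E(p_{k+1,\pm})$ acts on this summand as the scalar $g(v)$ if $|v|=k$, and as $0$ otherwise. Hence
\begin{equation}\label{eq:Norm}
\|E(p_{k+1,\pm})\|=g_{k,\pm}.
\end{equation}

By (F2), the complement of $p_{k+1,\mp}$ lies in the ideal generated by $e_k$ (it is zero if $k=0$). Adding a string on the left carries it into the ideal generated by $e_{k+1}$, which $p_{k+2,\pm}$ annihilates. Therefore
\[
p_{k+2,\pm}\leq 1\otimes p_{k+1,\mp}.
\]
Closing the rightmost string preserves this inequality:
\[
0\;\leq\; E(p_{k+2,\pm})=
\begin{tikzpicture}[baseline=-.1cm]
\draw (-.45,-.85)--(-.45,.85);
\draw (0,-.85)--(0,.85);
\draw (.5,.35) arc (180:0:.25) -- (1,-.35) arc (0:-180:.25);
\filldraw[fill=white,thick] (-.75,-.35) rectangle (.75,.35);
\node at (0,0) {$p_{k+2,\pm}$};
\node at (.17,.65) {\scriptsize $k$};
\end{tikzpicture}
\;\leq\;
\begin{tikzpicture}[baseline=-.1cm]
\draw (-1.05,-.85)--(-1.05,.85);
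\draw (-.2,-.85)--(-.2,.85);
\draw (.5,.35) arc (180:0:.25) -- (1,-.35) arc (0:-180:.25);
\filldraw[fill=white,thick] (-.75,-.35) rectangle (.75,.35);
\node at (0,0) {$p_{k+1,\mp}$};
\node at (-.03,.65) {\scriptsize $k$};
\end{tikzpicture}
=1\otimes E(p_{k+1,\mp}).
\]
Taking norms and using \eqref{eq:Norm} gives $g_{k+1,\pm}\leq g_{k,\mp}$.
\end{proof}

\subsection{Growth rates and stability}\label{sec:GrowthAndStability}

For the rest of this section, $\delta=q+q^{-1}$ with $q>1$. In particular, $\delta<2q$. In this subsection we fix a sign and write $\Gamma$ and $g_k$ for $\Gamma_\pm$ and $g_{k,\pm}$. The only input is (F3).

\begin{lem}\label{lem:OneEdge}
Consider a set of edges at a vertex $v$. If the dimensions of their other endpoints sum to at most $d(v)/q$, then the set contains at most one edge.
\end{lem}

\begin{proof}
Every neighbor $w$ of $v$ satisfies $\delta\, d(w)\geq d(v)$, so $d(w)>d(v)/(2q)$.
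\end{proof}

\begin{lem}\label{lem:Small}
If $g_k\leq q^{-1}$, then $\Gamma$ is finite, and it is stable at depth $k$ and at every greater depth.
\end{lem}

\begin{proof}
By Lemma \ref{lem:OneEdge}, a vertex $v$ at depth $k$ has at most one edge to depth $k+1$. If this edge exists and ends at $w$, then $d(w)\leq d(v)/q$.

Now let $w$ be any vertex at depth $k+1$. Each edge from $w$ to depth $k$ contributes at least $q$ to the second sum in \eqref{eq:Growth}. Since $\delta<2q$, there is exactly one such edge, and $g(w)\leq\delta-q=q^{-1}$.

Thus $\Gamma$ is stable at depth $k$, and $g_{k+1}\leq q^{-1}$, so the argument repeats at every greater depth. Each step divides the largest dimension by at least $q$. All dimensions are at least $1$, so $\Gamma$ is finite.
\end{proof}

\begin{lem}\label{lem:Increase}
Suppose $\Gamma$ is stable at depth $k$ and $\Gamma(k+1)\neq A_{k+2}$. If $g_k>q^{-1}$, then $g_{k+1}>g_k$.
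\end{lem}

\begin{proof}
Put $t=g_k$, and choose $v_k$ at depth $k$ with $g(v_k)=t$. By stability, $v_k$ has a single edge to depth $k+1$, and its endpoint $v_{k+1}$ has no other edge to depth $k$. So
\[
d(v_{k+1})=t\,d(v_k)\qquad\text{and}\qquad g(v_{k+1})=\delta-t^{-1}.
\]
If $t<q$, then $t+t^{-1}<\delta$, and so $g_{k+1}\geq\delta-t^{-1}>t$, as required.

Suppose instead that $t\geq q$, and choose a shortest path $\star=v_0,v_1,\dots,v_k$. We descend along it, starting from $j=k$. If $d(v_{j+1})\geq q\,d(v_j)$, then the edges at $v_j$ other than the path edge to $v_{j+1}$ lead to total dimension at most
\[
(\delta-q)\,d(v_j)=d(v_j)/q.
\]
For $j\geq1$, Lemma \ref{lem:OneEdge} shows that the path edge to $v_{j-1}$ is the only one of them. Moreover $d(v_j)\geq q\,d(v_{j-1})$, so the descent continues. For $j=0$, the bound is $q^{-1}<1$, so there are no such edges. Hence every edge at $v_0,\dots,v_k$ lies on the path $v_0,\dots,v_{k+1}$. This says that $\Gamma(k+1)=A_{k+2}$, a contradiction.
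\end{proof}

\subsection{The proofs of Theorems \ref{thm:Main} and \ref{thm:Popa}}\label{sec:Proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Since $\Gamma_+(n+1)\neq A_{n+2}$, we also have $\Gamma_+(n+2)\neq A_{n+3}$. If $g_{n,+}>q^{-1}$, then two applications of Lemma \ref{lem:Increase} and two of Theorem \ref{thm:Monotone} give
\[
g_{n,+}<g_{n+1,+}<g_{n+2,+}\leq g_{n+1,-}\leq g_{n,+},
\]
which is absurd. So $g_{n+1,-}\leq g_{n,+}\leq q^{-1}$. Now apply Lemma \ref{lem:Small} to $\Gamma_+$ at depth $n$ and to $\Gamma_-$ at depth $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Popa}]
By symmetry, assume $g_{n,-}\leq g_{n,+}$. If $g_{n,+}>q^{-1}$, then Lemma \ref{lem:Increase} and Theorem \ref{thm:Monotone} give
\[
g_{n,+}<g_{n+1,+}\leq g_{n,-}\leq g_{n,+},
\]
which is absurd. So Lemma \ref{lem:Small} applies to both graphs at depth $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
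\section{Applications}\label{sec:Applications}

We now deduce the results of \cite{BP} on jellyfish generators. The modulus is arbitrary unless stated otherwise, and $n\geq1$.

\subsection{Trains and stability}

In this subsection we fix a sign and drop it from the notation. We allow boxes with different numbers of strings on the bottom and top, and write $1_j$ for $j$ vertical strings.

\begin{defn}
Let $\mathcal S\subseteq P_n$. A \emph{train from $\mathcal S$} is a tangle labeled by elements of $\mathcal S$ in which all distinguished intervals, including the outer one, border a single region. Equivalently, a train in $P_k$ has the form
\begin{equation}\label{eq:Train}
T\circ(S_1\otimes\dots\otimes S_\ell\otimes 1_k),\qquad \ell\geq0,
\end{equation}
where each $S_i\in\mathcal S$ is drawn with all $2n$ strings pointing up, and $T$ is a Temperley-Lieb diagram from $2n\ell+k$ strings to $k$ strings. We say that \emph{trains from $\mathcal S$ span} if they span $P_k$ for every $k\geq n$.
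\end{defn}

For $k\geq n$, let $B_k\subseteq P_k$ be the algebra generated by $P_n$ and $TL_k$. Thus $B_n=P_n$, and $B_{k+1}$ is generated by $B_k$ and $e_k$.

\begin{lem}\label{lem:Trains}
For $k\geq n$, we have $B_{k+1}=B_k+B_ke_kB_k$, and $B_k$ is the span of the trains from $P_n$ in $P_k$.
\end{lem}

\begin{proof}
We prove the first claim, together with $E(B_{k+1})\subseteq B_k$, by induction on $k$. For $x\in B_k$ we have $E(x)\otimes1\in B_k$. This is trivial if $k=n$, and follows from the inductive hypothesis otherwise. The identity $e_kxe_k=\delta^{-1}E(x)e_k$ then shows that $B_k+B_ke_kB_k$ is an algebra, so it equals $B_{k+1}$. The map $E$ sends it into $B_k$, because $E(x\otimes 1)=\delta x$ and $E(xe_ky)=\delta^{-1}xy$ for $x,y\in B_k$.

A product of trains is a train, so $B_k$ lies in the span of the trains. Conversely, let $x$ be the train \eqref{eq:Train}, and put $m=2n\ell+k$. Draw each $S_i$ with $n$ strings on the top and $n$ on the bottom, the latter bent up to the right by nested cups. Placing $S_\ell,\dots,S_1$ at increasing heights exhibits $x$ as a vertical stack of layers. Each layer is either a Temperley-Lieb diagram or of the form $S\otimes 1_{j-n}$ with $S\in P_n$. At most $m$ strings pass between consecutive layers.

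For $j\leq m$ of the same parity as $m$, let $V_j$ consist of $j$ vertical strings with $(m-j)/2$ cups on their right, scaled so that $V_j^*V_j=1_j$. Then $V_kxV_k^*$ is a product of elements $V_jLV_i^*$, one for each layer $L$ from $i$ strings to $j$ strings. Each factor either lies in $TL_m$ or equals $(S\otimes1_{m-n})V_jV_j^*$. Hence $V_kxV_k^*\in B_m$. Closing the $m-k$ rightmost strings gives
\[
x=E^{m-k}(V_kxV_k^*)\in B_k.\qedhere
\]
\end{proof}

\begin{prop}[\cite{PopaAxioms,BP}]\label{prop:Trains}
Trains from $P_n$ span if and only if $\Gamma$ is stable at every depth $k\geq n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Trains} and induction, trains from $P_n$ span if and only if $P_{k+1}=P_k+P_ke_kP_k$ for all $k\geq n$. By (F2), this equation says that the homomorphism
\[
P_k\to p_{k+1}P_{k+1},\qquad x\mapsto p_{k+1}(x\otimes 1),
\]
is onto. A unital $*$-homomorphism of multi-matrix algebras is onto exactly when the edges of its Bratteli diagram are pairwise disjoint. By (F1), the edges in this case are those of $\Gamma$ between depths $k$ and $k+1$.
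\end{proof}

\subsection{Jellyfish and spokes}

Let $P_\bullet$ be \emph{$(n-1)$-supertransitive}, meaning that $n$ is the least integer with $P_{n,\pm}\neq TL_{n,\pm}$. Then $\Gamma_\pm(n-1)=A_n$, and the vertex at depth $n-1$ has at least two edges to depth $n$. The following notions are from \cite{BP}.

\begin{defn}
A subset $\mathcal S_+\subseteq P_{n,+}$ is a set of \emph{$2$-strand jellyfish generators} if trains from $\mathcal S_+$ span, and $\mathcal S_+$ together with the Jones-Wenzl projection spans a subalgebra of $P_{n,+}$. If $\mathcal S_-\subseteq P_{n,-}$ also satisfies these two conditions, with the opposite shading, then $\mathcal S_+\cup\mathcal S_-$ is a set of \emph{$1$-strand jellyfish generators}.
\end{defn}

\begin{defn}
A \emph{spoke graph} is a graph with a vertex $c$ such that:
\begin{itemize}
\item after forgetting multiplicities, it is a tree in which every vertex other than $c$ has valence at most $2$, and $\star$ is either a leaf or $c$ itself;
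\item every multiple edge is incident to $c$, and none lies on the path from $c$ to $\star$.
\end{itemize}
\end{defn}

For $\Gamma_\pm$, and for its truncations to depths $m\geq n$, the only possible choice of $c$ is the vertex at depth $n-1$. So $\Gamma_\pm(m)$ is a spoke graph if and only if $\Gamma_\pm$ is stable at depths $n,\dots,m-1$. Likewise, $\Gamma_\pm$ is a spoke graph if and only if it is stable at every depth $k\geq n$.

\begin{proof}[Proof of Theorem \ref{thm:Spokes}]
If trains from a subset of $P_{n,\pm}$ span, then so do trains from $P_{n,\pm}$, which is itself an algebra. Hence jellyfish generators exist if and only if $P_{n,+}$ (respectively $P_{n,+}\cup P_{n,-}$) is a set of them. By Proposition \ref{prop:Trains}, this holds if and only if $\Gamma_+$ (respectively each of $\Gamma_+,\Gamma_-$) is stable at every depth $k\geq n$, that is, is a spoke graph.
\end{proof}

\begin{thm}[\cite{BP}]\label{thm:Detailed}
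Let $P_\bullet$ be $(n-1)$-supertransitive with $\delta>2$. Then these conditions are equivalent:
\begin{enumerate}
\item[(1)] $P_{n,+}$ is a set of $2$-strand jellyfish generators;
\item[(2)] $\Gamma_+$ is a finite spoke graph, and $\Gamma_-$ is stable at every depth $k\geq n+1$;
\item[(3)] $\Gamma_+(n+2)$ is a spoke graph.
\end{enumerate}
So are these:
\begin{enumerate}
\item[(1$'$)] $P_{n,+}\cup P_{n,-}$ is a set of $1$-strand jellyfish generators;
\item[(2$'$)] both $\Gamma_\pm$ are finite spoke graphs;
\item[(3$'$)] both $\Gamma_\pm(n+1)$ are spoke graphs.
\end{enumerate}
\end{thm}

\begin{proof}
The preceding proof gives (2) $\Rightarrow$ (1) $\Rightarrow$ (3) and (2$'$) $\Rightarrow$ (1$'$) $\Rightarrow$ (3$'$). Since $\Gamma_\pm(n+1)\neq A_{n+2}$, Theorem \ref{thm:Main} gives (3) $\Rightarrow$ (2), and Theorem \ref{thm:Popa} gives (3$'$) $\Rightarrow$ (2$'$).
\end{proof}

\begin{remark}
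The case $c=\star$ occurs only when $n=1$. The definition in \cite{BP} asks that $\star$ be a leaf of the underlying tree in this case too, and in Theorem \ref{thm:Detailed} this is automatic. Indeed, suppose $\star$ has $m$ edges to $v$ and has another neighbor $w$. Then (F3) gives
\[
g(v)=\delta-m/d(v)\geq\delta-m\,d(v)\geq d(w)\geq1,
\]
whereas the proofs in Subsection \ref{sec:Proof} give $g(v)\leq q^{-1}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
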